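\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ehr}{\operatorname{ehr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{Ehrhart functions of finitely many parallel translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
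Higashitani, Murai and Yoshinaga proved that a rational $d$-polytope $P\subset\R^d$ is determined, up to integer translation, by the Ehrhart quasi-polynomials of all its rational translates. We show that very few translates are needed. The Ehrhart functions of $s(d)+2$ suitable real translates determine $P$ among all rational polytopes, where $s(d)\sim\log_2d$, and the unit cube needs at least $s(d)$. Among all convex bodies $2s(d)+2$ translates suffice, and among convex bodies of bounded diameter two rational translates suffice. Without a bound on the diameter, finitely many rational translates determine $P$ up to a volume-preserving affine map. We also prove that all rational translates of $P$ have the gcd property only if $P$ is a translate of an integral zonotope, which answers a question of de Vries and Yoshinaga.
\end{abstract}

\maketitle

\section{Introduction}

Counting the lattice points in the dilates of a convex set is an old way of attaching arithmetic data to it. For a convex body $K\subset\R^d$, that is, a compact convex set with interior points, the function
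\[
\ehr_K(t)=\#(tK\cap\Z^d)\qquad(t\in\Z_{>0})
\]
is called the {\bf Ehrhart function} of $K$. By Ehrhart's theorem it is a quasi-polynomial when $K$ is a rational polytope. One such function says little about the shape of $K$, but the situation changes when $K$ is also translated. For $V\subset\R^d$ we write
\[
K\sim_VL\quad\text{if}\quad \ehr_{K+v}=\ehr_{L+v}\ \text{ for all }v\in V.
\]
The following is \cite[Theorem 1.3]{HMY}; see also \cite{Alh}.

\begin{theorem}[Higashitani--Murai--Yoshinaga]\label{thm:HMY}
If $P,Q\subset\R^d$ are rational $d$-polytopes with $Q\sim_{\Q^d}P$, then $Q$ is an integer translate of $P$.
\end{theorem}

Freyer and Hofst\"atter \cite[Theorem A]{FH} recently extended this to arbitrary convex bodies, with $\R^d$ in place of $\Q^d$. Both theorems use infinitely many translates. The aim of this paper is to find out how many are really needed.

An example shows what can be expected. We have
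\begin{equation}\label{eq:cube}
\ehr_{[0,1]^d+v}(t)=\prod_{i=1}^d\big(t+\one_\Z(tv_i)\big).
\end{equation}
Let $C=[0,1]^2$ and let $Q_N=\{x\in\R^2\mid 0\le x_1+Nx_2\le1,\ 0\le x_2\le 1\}$ for $N\in\Z_{>0}$. Then $\ehr_{Q_N+v}=\ehr_{C+(v_1+Nv_2,v_2)}$, and we observe the following.
\begin{itemize}
\item[($\alpha$)] For a finite set $V\subset\Q^2$, we have $Q_N\sim_VC$ whenever $N$ is sufficiently divisible. So Theorem \ref{thm:HMY} fails for every finite set of rational vectors.
\item[($\beta$)] The polygons responsible for this failure are very long, and they are affine images of $C$.
\item[($\gamma$)] The irrational vector $(0,\sqrt2)$ distinguishes $C$ from all the $Q_N$ at once.
\end{itemize}
We will see that these observations reflect the general situation.

\subsection{First result}
Let $s(d)$ be the least integer $s\ge0$ with $\binom{s}{\lfloor s/2\rfloor}\ge d$. Thus $s(2)=2$, $s(3)=3$, $s(100)=9$, and $s(d)=\log_2d+\frac12\log_2\log_2d+O(1)$. Our main theorem is the following.

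\begin{theorem}\label{thm:main}
Let $P\subset\R^d$ be a rational $d$-polytope.
\begin{itemize}
\item[(1)] There is a set $V\subset\R^d$, consisting of two rational vectors and at most $s(d)$ further vectors, such that every rational $d$-polytope $Q$ with $Q\sim_VP$ is an integer translate of $P$.
\item[(2)] There is a set $V\subset\R^d$ with $\#V\le2s(d)+2$ such that every convex body $K$ with $K\sim_VP$ is an integer translate of $P$.
\item[(3)] If $P=[0,1]^d$ and $V\subset\R^d$ is a finite set with $\#(V\setminus\Q^d)<s(d)$, then there is an integral $d$-polytope $Q$ with $Q\sim_VP$ which is not a translate of $P$.
\end{itemize}
\end{theorem}

So the number of irrational vectors in (1) is best possible, and the total number is best possible up to an additive constant $2$. It does not depend on the size, the denominator or the number of facets of $P$. The vectors themselves have to depend on $P$ (Remark \ref{rem:depend}).

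The irrational vectors serve only to bound the diameter of the competing body. Once the diameter is bounded, the two rational vectors do all the work.

\begin{theorem}\label{thm:two}
Let $P\subset\R^d$ be a rational $d$-polytope and $R>0$. There are $v_0,v_1\in\Q^d$ such that every convex body $K$ of diameter at most $R$ with $K\sim_{\{v_0,v_1\}}P$ is an integer translate of $P$. If $d\ge2$ and $R$ is large, then no single vector has this property.
\end{theorem}

Theorem \ref{thm:HMY} follows by taking $R$ larger than the diameter of $Q$.

There are related uniqueness theorems in which non-integral dilation factors are allowed. Royer \cite{Roy} and Rocha-Neves \cite{RN} use all real dilations of all integer translates. A result of Robins, described in \cite[\S1]{FH}, uses all rational dilations of one irrational translate. Such dilations carry much more information, as Theorem \ref{thm:main}(3) shows. In this paper all dilation factors are integers.

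\subsection{Second result}
We next ask what finitely many rational translates determine when nothing is assumed about the competing body. We say that $P$ has a {\bf zonotopal factor} if $P=Z+P'$, where $Z$ is an integral zonotope of positive dimension and $P'$ is a polytope, possibly a point, with $\dim Z+\dim P'=\dim P$.

\begin{theorem}\label{thm:grid}
For every rational $d$-polytope $P\subset\R^d$ there is an integer $N>0$ with the following property. If $K$ is a convex body with $K\sim_{\frac1N\Z^d}P$, then
\[
K=BP+u\quad\text{for some $B\in\GL_d(\Q)$ with $\det B=\pm1$ and some $u\in\Q^d$.}
\]
If $P$ has no zonotopal factor, then one can take $B\in\GL_d(\Z)$ and $u\in\Z^d$.
\end{theorem}

The hypothesis involves only $N^d$ Ehrhart functions, since $\ehr_{K+v}$ depends only on $v$ modulo $\Z^d$. The last assertion can fail for a parallelogram (Example \ref{ex:lens}).

\subsection{Third result}
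Zonotopes enter Theorem \ref{thm:grid} through an arithmetic symmetry of their Ehrhart quasi-polynomials. A quasi-polynomial with period $\rho$ has the {\bf gcd property} if its $k$th constituent depends only on $\gcd(k,\rho)$. De Vries and Yoshinaga proved the following.

\begin{theorem}[de Vries--Yoshinaga \cite{DY}]\label{thm:DY}
An integral polytope $P\subset\R^d$ is a zonotope if and only if $\ehr_{P+v}$ has the gcd property for all $v\in\Q^d$.
\end{theorem}

The corresponding question for rational polytopes was posed in \cite[Problem 6.7(2)]{DY} and again in \cite[Problem 9.1]{HMY}. We answer it in a stronger form. Let $\Zh=\varprojlim\Z/n\Z=\prod_p\Z_p$. The $\lambda$th constituent of a quasi-polynomial makes sense for every $\lambda\in\Zh$, by reducing $\lambda$ modulo a period.

\begin{theorem}\label{thm:gcd}
For a rational $d$-polytope $P\subset\R^d$, the following conditions are equivalent.
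\begin{itemize}
\item[(1)] $\ehr_{P+v}$ has the gcd property for all $v\in\Q^d$.
\item[(2)] There is a unit $\lambda\in\Zh^\times\setminus\{\pm1\}$ such that the first and the $\lambda$th constituents of $\ehr_{P+v}$ agree for all $v\in\Q^d$.
\item[(3)] $P$ is a translate of an integral zonotope.
\end{itemize}
\end{theorem}

The remaining nontrivial unit $\lambda=-1$ gives the symmetry studied in \cite[Theorem 1.5]{HMY}.

\subsection*{Organization of the paper}
Section 2 collects facts on convex bodies and translated lattice point enumerators. In Section 3 we study the second order term of the Ehrhart function of a convex body. Theorems \ref{thm:two} and \ref{thm:main} are proved in Sections 4 and 5, and Theorems \ref{thm:gcd} and \ref{thm:grid} in Sections 6 and 7. Section 8 lists what remains open.

\section{Convex bodies and translated lattice point enumerators}

In this section we fix notation and recall the known results that we use.

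\subsection{Facets and Minkowski's theorems}
For a compact convex set $K$ and $a\in\R^d$, let $h_K(a)=\max_{x\in K}a\cdot x$ and $K^a=\{x\in K\mid a\cdot x=h_K(a)\}$. For a convex body $K$ and a primitive vector $a\in\Z^d$, put
\[
\mu_K(a)=\vol_{d-1}(K^a)/|a|.
\]
This is the relative volume of $K^a$ if $K^a$ is a facet, and is $0$ otherwise. We regard $\mu_K$ as a measure on the set of primitive vectors. It is finite, since $\sum_a|a|\mu_K(a)$ is at most the surface area of $K$. If $\det B=\pm1$ and both $a$ and $B^{-\top}a$ are primitive integer vectors, then $\mu_{BK}(B^{-\top}a)=\mu_K(a)$. For a rational $d$-polytope $P$, the support of $\mu_P$ is the set $N(P)$ of primitive outer facet normals.

We need Minkowski's uniqueness theorem and his first inequality in the following form (see \cite[\S8.1 and \S7.2]{Sch}).

\begin{theorem}[Minkowski]\label{thm:Mink}
\begin{itemize}
\item[(1)] Two $d$-polytopes in $\R^d$ with the same outer unit facet normals and the same corresponding facet volumes are translates of each other.
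\item[(2)] If $P$ is a rational $d$-polytope and $K$ is a convex body with $\vol K=\vol P$, then $\sum_{a\in N(P)}\mu_P(a)h_K(a)\ge d\vol K$. Equality holds only if $K$ is a translate of $P$.
\end{itemize}
\end{theorem}

\subsection{Translated lattice point enumerators}
For a polytope $P$ and $x\in\R^d$, let $\TL_{P,x}(t)=\#((tP+x)\cap\Z^d)$. Part (1) below is from \cite[\S4]{McM}, and parts (2) and (3) are from \cite[Theorem 1.1 and Lemma 2.4]{HMY}.

\begin{theorem}\label{thm:TL}
Let $P\subset\R^d$ be a rational $d$-polytope such that $qP$ is integral.
\begin{itemize}
\item[(1)] $\TL_{P,x}$ is a quasi-polynomial with period $q$.
\item[(2)] $\TL_{P,x}$ depends only on the open cell containing $x$ in the arrangement of hyperplanes $a\cdot x=k/q$, where $a\in N(P)$ and $k\in\Z$.
\item[(3)] For $v\in\Q^d$ and $k\in\Z$, the $k$th constituents of $\ehr_{P+v}$ and $\TL_{P,kv}$ agree.
\end{itemize}
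\end{theorem}

For a rational polytope $P\subset\R^d$ of any dimension, put
\[
\tau_P(x)=\TL_{P,-x}(1)=\#\big(P\cap(x+\Z^d)\big).
\]
The local behavior of $\tau_P$ at $x$ is described by the function
\[
\tau_{P,x}(y)=\lim_{\varepsilon\to+0}\tau_P(x+\varepsilon y)=\sum_{z\in P\cap(x+\Z^d)}\one_{\mathrm{cone}(P-z)}(y).
\]
Both $\tau_P$ and $\tau_{P,x}$ are constant on the cells of a locally finite rational hyperplane arrangement. Hence an equality between such functions holds on $\R^d$ as soon as it holds on $\Q^d$.

The faces of $P$ can be read off from this local behavior, an idea used for facets in \cite{DY,HMY,FH}. Let $\chi$ be the Euler characteristic, that is, the linear functional on the span of the indicator functions of closed convex polyhedra which takes the value $1$ on every nonempty polyhedron \cite[\S I.7]{Bar}. For $\xi\in\R^d$ put $\chi_\xi(f)=\chi(f)-\chi(f\cdot\one_{\{y\mid\xi\cdot y\ge1\}})$. For a polyhedral cone $C$, the number $\chi_\xi(\one_C)$ is $1$ if $\xi\cdot y\le0$ for all $y\in C$, and is $0$ otherwise. Therefore
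\begin{equation}\label{eq:face}
\chi_\xi(\tau_{P,x})=\tau_{P^\xi}(x).
\end{equation}
The next lemma is a special case of \cite[Theorem A]{FH}. We include a short proof.

\begin{lemma}\label{lem:unique}
If $P,Q\subset\R^d$ are rational polytopes of any dimensions with $\tau_P=\tau_Q$ on $\Q^d$, then $Q$ is an integer translate of $P$.
\end{lemma}

\begin{proof}
We have $\tau_P=\tau_Q$ on $\R^d$, so $\tau_{P^\xi}=\tau_{Q^\xi}$ for all $\xi$ by \eqref{eq:face}. For a $k$-polytope $F$, the support $F+\Z^d$ of $\tau_F$ determines $k$ and the linear space parallel to $F$. The integral of $\tau_F$ over $[0,1)^d$ against $k$-dimensional Hausdorff measure is $\vol_k(F)$. Thus $P$ and $Q$ are parallel and have the same facet normals and facet volumes, so $Q=P+u$ by Theorem \ref{thm:Mink}(1). Choosing $\xi$ so that $P^\xi$ is a vertex, we get $u\in\Z^d$.
\end{proof}

\section{The second order term of the Ehrhart function}

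In this section we determine what the Ehrhart function of an arbitrary convex body says about its facets.

\subsection{An asymptotic formula}
Let $\mu_K^\circ$ be the restriction of $\mu_K$ to the vectors $a$ with $h_K(a)\in\Q$. Let $\nu_K$ be the measure on $\Q/\Z$ obtained by pushing $\mu_K^\circ$ forward along $a\mapsto h_K(a)\bmod\Z$. Put $\psi(x)=\frac12-(x-\lfloor x\rfloor)$ and
\[
c_K(t)=\sum_{b\in\Q/\Z}\nu_K(b)\psi(tb)\quad(t\in\Z),\qquad
E_K(t)=\frac{\ehr_K(t)-\vol(K)t^d}{t^{d-1}}\quad(t\in\Z_{>0}).
\]
For a rational polytope, $c_K$ is the known second coefficient of the Ehrhart quasi-polynomial (see \cite{MR}). Second order estimates for general convex bodies were studied by Betke and B\"or\"oczky \cite{BB}. We need the following averaged formula, which we prove by the standard smoothing method. The {\bf mean} of a function over a residue class is the limit, as $T\to\infty$, of its averages over the first $T$ positive members of the class.

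\begin{proposition}\label{prop:mean}
For every convex body $K$, the functions $E_K$ and $c_K$ have the same mean over every residue class.
\end{proposition}

\begin{proof}
Fix $c\in\mathrm{int}(K)$ and an even smooth function $\varphi\ge0$ of integral $1$ with compact support in $\mathrm{int}(K-c)$. For small $\delta\neq0$ put
\[
\varphi_\delta(x)=|\delta|^{-d}\varphi(x/\delta),\quad K_{t,\delta}=(t+\delta)K-\delta c,\quad S_\delta(t)=\sum_{n\in\Z^d}(\one_{K_{t,\delta}}*\varphi_\delta)(n).
\]
For $\varepsilon>0$ we have $K_{t,\varepsilon}=tK+\varepsilon(K-c)$ and $tK=K_{t,-\varepsilon}+\varepsilon(K-c)$. Hence
\begin{equation}\label{eq:sandwich}
S_{-\varepsilon}(t)\le\#(\mathrm{int}(tK)\cap\Z^d)\le\ehr_K(t)\le S_\varepsilon(t).
\end{equation}
Write $e(x)=e^{2\pi ix}$ and $\widehat f(m)=\int f(x)e(m\cdot x)\,dx$. By Poisson summation,
\[
S_\delta(t)=(t+\delta)^d\vol K+\sum_{a\text{ primitive}}\ \sum_{j\ge1}\widehat{\one}_{K_{t,\delta}}(ja)\,\widehat\varphi(\delta ja).
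\]

Let $A_a(y)=\vol_{d-1}(K\cap\{x\mid a\cdot x=y\})/|a|$ for $y\in[-h_K(-a),h_K(a)]$. By Brunn's theorem, $A_a$ is unimodal and absolutely continuous on this interval, and its values at the endpoints are $\mu_K(-a)$ and $\mu_K(a)$. Put $\rho_a=h_K(a)-a\cdot c$ and $H_a=h_{K_{t,\delta}}(a)=th_K(a)+\delta\rho_a$. Integration by parts gives
\[
\widehat{\one}_{K_{t,\delta}}(ja)=\frac{(t+\delta)^{d-1}}{2\pi ij}\Big(\mu_K(a)e(jH_a)-\mu_K(-a)e(-jH_{-a})+r_{a,j}(t)\Big),
\]
where $|r_{a,j}(t)|=\big|\int A_a'(y)e(j(t+\delta)y)\,dy\big|$. These remainders are at most $2\max A_a$, so they are uniformly bounded, and each tends to $0$ as $t\to\infty$ by the Riemann--Lebesgue lemma. Since $\widehat\varphi$ decays rapidly, they contribute $o(t^{d-1})$ to $S_\delta(t)$.

Now collect the terms containing $\mu_K(a)$ and use the Fourier series $\sum_{j\ge1}\sin(2\pi jx)/(\pi j)$ of $\psi$. For fixed $\delta$ we get
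\begin{equation}\label{eq:smooth}
\frac{S_\delta(t)-\vol(K)t^d}{t^{d-1}}=d\delta\vol K+\sum_a\mu_K(a)\Psi_{a,\delta}(th_K(a))+o(1),
\end{equation}
where
\[
\Psi_{a,\delta}(x)=\int\psi\big(x+\delta(\rho_a+a\cdot y)\big)\varphi(y)\,dy.
\]
The function $\Psi_{a,\delta}$ is continuous on $\R/\Z$, has integral $0$, and is bounded by $\frac12$. Since $\rho_a+a\cdot y>0$ on the support of $\varphi$, the value $\Psi_{a,\delta}(x)$ tends to $\psi(x)$ as $\delta\to+0$ and to $\psi(x)-\one_\Z(x)$ as $\delta\to-0$.

Fix a residue class. If $h_K(a)\notin\Q$, then the term of $a$ in \eqref{eq:smooth} has mean $0$ by Weyl's equidistribution theorem. If $h_K(a)\in\Q$, then this term is periodic in $t$. As $\mu_K$ is finite, means and limits in $\delta$ may be taken term by term. Letting $\delta\to+0$ and using \eqref{eq:sandwich}, we see that the upper limit of the averages of $E_K$ is at most the mean of $c_K$.

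For the lower limit, let $X$ be a finite subset of the support of $\mu_K^\circ$. The relative interiors of the facets $tK^a$ with $a\in X$ are pairwise disjoint and miss $\mathrm{int}(tK)$. Each contains $\mu_K(a)\one_\Z(th_K(a))t^{d-1}+o(t^{d-1})$ lattice points, so these numbers may be added to the lower bound $S_{-\varepsilon}(t)$ for $\ehr_K(t)$. Let $\varepsilon\to+0$, and then let $X$ exhaust the support of $\mu_K^\circ$. This shows that the lower limit is at least the mean of $c_K$.
\end{proof}

\subsection{Balanced measures}
Let $\eta$ be a finite signed measure on a countable torsion abelian group. We call $\eta$ {\bf balanced} if $\eta(-x)=\eta(x)$ for all $x$, and the set of generators of each cyclic subgroup has measure $0$. By M\"obius inversion, the second condition is equivalent to every cyclic subgroup having measure $0$. A balanced measure has total mass $0$.

The next statement recovers parameters from a sum of sawtooth functions. See \cite{GO} for results of the same kind on finite sums of floor functions.

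\begin{corollary}\label{cor:bal}
If $K$ and $L$ are convex bodies with $\ehr_K=\ehr_L$, then $\vol K=\vol L$ and $\nu_K-\nu_L$ is balanced.
\end{corollary}

\begin{proof}
The volumes agree, so $E_K=E_L$. Since $c_K$ is a uniform limit of periodic functions, $c_K(k)$ is the limit as $n\to\infty$ of its means over $k+n!\Z$, and similarly for $L$. So $c_K=c_L$ on $\Z$ by Proposition \ref{prop:mean}.

Put $\eta=\nu_K-\nu_L$. Since $\psi(x)+\psi(-x)=\one_\Z(x)$, adding the equations for $t$ and $-t$ gives $\eta(\frac1t\Z/\Z)=0$ for $t>0$. Subtracting them gives $\sum_b\eta(b)\psi_0(tb)=0$, where $\psi_0=\psi-\frac12\one_\Z$. Davenport \cite{Dav} proved that
\[
\sin2\pi x=\pi\sum_{j\ge1}\frac{\text{\rm M\"ob}(j)}{j}\psi_0(jx)
\]
uniformly in $x$, where $\text{\rm M\"ob}$ is the M\"obius function. Hence $\sum_b\eta(b)\sin(2\pi tb)=0$ for all $t\in\Z$. So all Fourier coefficients of the odd part of $\eta$ vanish, and $\eta$ is even.
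\end{proof}

The measure $\nu_K$ does not record the normal vectors of the facets. The next lemma shows that a second translate records their images under a homomorphism.

\begin{lemma}\label{lem:label}
Let $K$ and $L$ be convex bodies with $\ehr_K=\ehr_L$, and assume that $\nu_L$ is supported on $\frac1q\Z/\Z$.
\begin{itemize}
\item[(1)] The measures $\mu_K^\circ$ and $\mu_L^\circ$ have the same total mass, and $qh_K(a)\in\Z$ whenever $\mu_K^\circ(a)>0$.
\item[(2)] Let $r\in\Q^d$ and define $\pi:\Z^d\to\Q/\Z$ by $\pi(a)=q\,a\cdot r$. If $\ehr_{K+r}=\ehr_{L+r}$, then $\pi_*(\mu_K^\circ-\mu_L^\circ)$ is balanced.
\item[(3)] Let $\pi_N:\Z^d\to(\Z/N\Z)^d$ be the reduction map. If $K\sim_{\frac1{qN}\Z^d}L$, then $(\pi_N)_*(\mu_K^\circ-\mu_L^\circ)$ is balanced.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By Corollary \ref{cor:bal}, the nonnegative measures $\nu_K$ and $\nu_L$ give the same mass to the set of elements of any given order.

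(2) We have $\mu^\circ_{K+r}=\mu_K^\circ$, and $qh_{K+r}(a)\equiv\pi(a)$ on its support by (1). The same holds for $L$. So the measure in question is the push-forward of $\nu_{K+r}-\nu_{L+r}$ under multiplication by $q$. This operation preserves balancedness, since the preimage of a finite subgroup of $\Q/\Z$ is a finite subgroup.

(3) Let $\eta$ be the measure in question. It is supported on elements of order $N$. Applying (2) to $r=x/(qN)$, we get
\[
\sum_a\eta(a)\sin(2\pi\,a\cdot x/N)=0\quad\text{and}\quad\sum_{a:\ a\cdot x=0}\eta(a)=0
\]
for all $x\in(\Z/N\Z)^d$. The first equation says that $\eta$ is even. Let $b$ have order $N$, multiply the second equation by $e(b\cdot x/N)$, and sum over $x$. The result is $N^{d-1}\sum_{a:\,\langle a\rangle=\langle b\rangle}\eta(a)=0$, where $\langle a\rangle$ is the subgroup generated by $a$.
\end{proof}

\section{Two translates and bodies of bounded diameter}

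In this section we prove Theorem \ref{thm:two}.

\subsection{A rigidity lemma}
Finitely many congruences cannot distinguish a facet normal of $P$ from certain very long vectors. So a competing body might replace part of a facet of $P$ by facets with long normals. The next lemma shows that it cannot do so without changing the volume.

\begin{lemma}\label{lem:rigid}
For a rational $d$-polytope $P$ and $R>0$, there is $M>\max_{a\in N(P)}|a|$ with the following property. Let $K$ be a convex body of diameter at most $R$ with $\vol K=\vol P$, and let $\pi$ be a homomorphism from $\Z^d$ to a countable torsion abelian group. Assume that
\begin{itemize}
\item[(i)] $\pi_*(\mu_K^\circ-\mu_P)$ is balanced;
\item[(ii)] for each $a\in N(P)$, the order of $\pi(a)$ is at least $3$, and $\pm a$ are the only primitive vectors $b$ with $|b|<M$ and $\langle\pi(b)\rangle=\langle\pi(a)\rangle$.
\end{itemize}
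Then $K$ is a translate of $P$.
\end{lemma}

\begin{proof}
There is $\rho>0$ such that every convex body of diameter at most $R$ and volume $\vol P$ contains a ball of radius $\rho$. Choose $M>\max|a|$ with $\rho M\ge R\max|a|$, the maxima being over $a\in N(P)$.

Fix $a\in N(P)$, and put $m_\pm=\mu_P(\pm a)$ and $y_\pm=\pi_*\mu_K^\circ(\pm\pi(a))$. By (ii), $\pi_*\mu_P$ has mass $m_\pm$ at $\pm\pi(a)$ and no mass at the other generators of $\langle\pi(a)\rangle$. By (i) we get
\[
y_+-m_+=y_--m_-\quad\text{and}\quad y_++y_-\le m_++m_-.
\]
Hence $\mu_K^\circ(\pm a)\le y_\pm\le m_\pm$. By (i) and (ii) again, the vectors $b$ with $|b|\ge M$ and $\langle\pi(b)\rangle=\langle\pi(a)\rangle$ have total $\mu_K^\circ$-mass
\[
(m_+-\mu_K^\circ(a))+(m_--\mu_K^\circ(-a)),
\]
and both summands are nonnegative. Different pairs $\pm a$ give different subgroups $\langle\pi(a)\rangle$. Summing over these pairs and using $\mu^\circ_K\le\mu_K$, we obtain
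\[
\sum_{|b|\ge M}\mu_K(b)\ \ge\ \sum_{a\in N(P)}\max\{\mu_P(a)-\mu_K(a),0\}.
\]

This inequality does not change when $K$ is translated, so we may now assume that $K$ contains the ball of radius $\rho$ about the origin. Then $h_K(b)\ge\rho M\ge h_K(a)>0$ for $|b|\ge M$ and $a\in N(P)$. It follows that
\[
\sum_{a\in N(P)}\mu_P(a)h_K(a)\le\sum_{a\in N(P)}\mu_K(a)h_K(a)+\sum_{|b|\ge M}\mu_K(b)h_K(b)\le d\vol K.
\]
The last inequality holds because the pyramids with apex $0$ over the facets of $K$ have disjoint interiors. Now apply Theorem \ref{thm:Mink}(2).
\end{proof}

\subsection{Construction of the vectors}\label{sec:constr}
In Theorems \ref{thm:main}(1),(2) and \ref{thm:two} we may translate $P$ and $K$ by a rational vector and $V$ by its negative. So we assume that $0$ is a vertex of $P$. Let $qP$ be integral, and let
\[
\Lambda=\{u\in\R^d\mid q\,a\cdot u\in\Z\text{ for all }a\in N(P)\}.
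\]
This is a lattice containing $\Z^d$ with finite index. Fix a multiple $q'$ of $q$ with $q'\Lambda\subset\Z^d$, and fix linearly independent $a_1,\dots,a_d\in N(P)$. Choose a finite set $\Omega\subset\Z^d$ such that
\begin{itemize}
\item[(a)] $\Omega$ contains a basis of $a^\perp$ for each $a\in N(P)$;
\item[(b)] $\Omega$ contains $w_1,\dots,w_d$ with $a_j\cdot w_k\ne0$ if and only if $j=k$;
\item[(c)] for each $u\in\Lambda\setminus\Z^d$ there is $w\in\Omega$ with $\tau_{P,0}(w)\ne\tau_{P+u,0}(w)$.
\end{itemize}
To see that (c) can be achieved, take $\xi$ with $P^\xi=\{0\}$. By \eqref{eq:face} we have $\chi_\xi(\tau_{P,0})=1$ and $\chi_\xi(\tau_{P+u,0})=0$. So the two functions differ at a rational vector, and by homogeneity at an integer vector. Only the class of $u$ in the finite group $\Lambda/\Z^d$ matters.

Now take distinct primes $\ell_w>\max\{q',2\}$, one for each $w\in\Omega$, and put
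\[
r=\sum_{w\in\Omega}\frac{w}{\ell_w},\qquad \pi(b)=q\,b\cdot r\in\Q/\Z.
\]
The order of $\pi(b)$ is the product of those $\ell_w$ which do not divide $b\cdot w$. For $a\in N(P)$, let $X_a$ be the set of primitive vectors $b$ with $\langle\pi(b)\rangle=\langle\pi(a)\rangle$. If the primes are large, then
\begin{equation}\label{eq:class}
b\in X_a\iff\text{for each $w\in\Omega$, \ $\ell_w$ divides $b\cdot w$ exactly when $a\cdot w=0$.}
\end{equation}
By (b), $\pi(a)$ then has order at least $3$. Moreover, for any given $M$ and sufficiently large primes, a vector $b\in X_a$ with $|b|<M$ is orthogonal to $\Omega\cap a^\perp$, so it equals $\pm a$ by (a). In particular $X_a\cap N(P)\subset\{\pm a\}$.

\begin{proposition}\label{prop:two}
Let $R>0$. If all the primes $\ell_w$ are sufficiently large in terms of $P$, $\Omega$ and $R$, then every convex body $K$ of diameter at most $R$ with $K\sim_{\{0,r\}}P$ is an integer translate of $P$.
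\end{proposition}

\begin{proof}
By Corollary \ref{cor:bal}, Lemma \ref{lem:label}(2) and the preceding paragraph, Lemma \ref{lem:rigid} applies. So $K=P+u$ for some $u\in\R^d$, and $\mu_K=\mu_P$. By Lemma \ref{lem:label}(1), $\mu_K^\circ=\mu_K$ and $qh_K(a)\in\Z$ for all $a\in N(P)$. Thus $u\in\Lambda$.

Suppose $u\notin\Z^d$, and take $w$ as in (c). There are infinitely many $t>0$ with
\[
t\equiv1\pmod{q'},\qquad t\equiv-1\pmod{\ell_w},\qquad t\equiv0\pmod{\ell_{w'}}\ \ (w'\ne w).
\]
For these $t$ we have $tr\equiv-w/\ell_w$ modulo $\Z^d$, so $\ehr_{P+r}(t)=\ehr_{K+r}(t)$ reads
\[
\TL_{P,-w/\ell_w}(t)=\TL_{P+u,-w/\ell_w}(t).
\]
By Theorem \ref{thm:TL}(1), both sides are polynomials on the positive integers $t\equiv1\pmod{q'}$. So they agree at $t=1$, that is, $\tau_P(w/\ell_w)=\tau_{P+u}(w/\ell_w)$. For large $\ell_w$ this contradicts (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
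The first assertion is Proposition \ref{prop:two}. If $d\ge2$, fix $g\in\GL_d(\Z)$ such that $gP$ has larger diameter than $P$. For any $v$, the polytope $K=g(P+v)-v$ satisfies $K\sim_{\{v\}}P$. It has the same diameter as $gP$, so it is not a translate of $P$.
\end{proof}

\section{Logarithmically many translates}

In this section we prove Theorem \ref{thm:main}. We first show that one Ehrhart function bounds a convex body up to a change of lattice basis.

\begin{lemma}\label{lem:bounded}
For a rational $d$-polytope $P$ there is $R_0>0$ with the following property. For every convex body $K$ with $\ehr_K=\ehr_P$, there is $g\in\GL_d(\Z)$ such that $gK$ has diameter at most $R_0$.
\end{lemma}

\begin{proof}
Let $qP$ be integral. There are $c,C>0$ with $ct^d\le\ehr_P(t)\le Ct^d$ for all positive multiples $t$ of $q$. For such $t$, let $k(t)$ be the dimension of the affine hull of $tK\cap\Z^d$. Then $k(t)\le k(mt)$ for $m\in\Z_{>0}$.

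Suppose that $k(t)=k(mt)=k<d$. Let $K_1$ be an integer translate of $tK$ containing $0$, let $L$ be the linear span of $K_1\cap\Z^d$, and put $D=K_1\cap L$. Normalize volume in $L$ by the lattice $L\cap\Z^d$. All lattice points of $mK_1$ lie in $mD$. Blichfeldt's inequality \cite{Bli} says that a $k$-dimensional convex body whose lattice points affinely span its space contains at most $k!\vol+k$ lattice points. Hence
\[
\ehr_P(mt)\le k!\,m^k\vol(D)+k.
\]
On the other hand, $kD$ contains a parallelepiped $\Pi$ spanned by $k$ independent lattice points of $D$. The average of $\#((D+x)\cap\Z^d)$ over $x\in\Pi$ is $\vol(D)$, and $D+x\subset(k+1)D\subset dK_1$. So $\vol(D)\le\ehr_P(dt)$. Combining these bounds, we get $cm^d\le d!\,Cd^dm^{d-1}+d$.

Fix $m$ so large that this inequality fails. Then $k(mt)>k(t)$ unless $k(t)=d$. So for $t_0=qm^d$ the body $t_0K$ contains an integral $d$-simplex $\Delta$, whose volume is at most $t_0^d\vol P$. By the Hermite normal form there are finitely many such simplices up to $\GL_d(\Z)$ and translation. For each of them, the points $x$ with $\vol(\mathrm{conv}(\Delta\cup\{x\}))\le t_0^d\vol P$ form a bounded set. This proves the lemma.
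\end{proof}

We keep the notation of \S\ref{sec:constr} and put $s=s(d)$. Choose pairwise incomparable subsets $S_1,\dots,S_d$ of $\{1,\dots,s\}$, for instance distinct subsets of size $\lfloor s/2\rfloor$. This is the construction of completely separating systems in \cite{Spencer}. Take real numbers $\alpha_1,\dots,\alpha_d$ such that $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\Q$. For $1\le i\le s$ put
\[
W_i=\mathrm{span}\{a_k\mid i\in S_k\},\qquad\theta_i=\sum_{k:\ i\notin S_k}\alpha_kw_k.
\]
For $b\in\Z^d$, the number $b\cdot\theta_i$ is zero if $b\in W_i$ and is irrational otherwise. Also
\begin{equation}\label{eq:pin}
\bigcap_{i\in S_j}W_i=\mathrm{span}\{a_k\mid S_j\subset S_k\}=\R a_j.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
Put $m_j=\mu_P(a_j)+\mu_P(-a_j)>0$. In both parts $V$ will contain $0$ and $r$. We will show that, for large primes, a competing body $K$ satisfies
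\begin{equation}\label{eq:goal}
\mu_K(a_j)+\mu_K(-a_j)\ge m_j/2\qquad(1\le j\le d).
\end{equation}
This suffices. Indeed, one of the faces $K^{\pm a_j}$ then has relative volume at least $m_j/4$. Comparing $K$ with a highest pyramid in $K$ over this face, we get
\[
h_K(a_j)+h_K(-a_j)\le4d\vol(P)/m_j.
\]
So the diameter of $K$ is at most a number $R$ which does not depend on the primes. If the primes are also large enough for this $R$, Proposition \ref{prop:two} finishes the proof.

(1) Let $V=\{0,r,r+\theta_1,\dots,r+\theta_s\}$, and let $K\sim_VP$ be a rational $d$-polytope. By Lemma \ref{lem:label}, $qh_K(b)\in\Z$ for all $b\in N(K)$, and $\mu_K(X_{a_j})=m_j$. The push-forward of $\nu_{K+r+\theta_i}-\nu_{P+r+\theta_i}$ under multiplication by $q$ equals $\pi_*((\mu_K-\mu_P)|_{W_i})$, and it is balanced by Corollary \ref{cor:bal}. For $i\in S_j$ this gives $\mu_K(X_{a_j}\cap W_i)=m_j$. So $N(K)\cap X_{a_j}\subset W_i$ for all $i\in S_j$. By \eqref{eq:pin} we have $N(K)\cap X_{a_j}\subset\{\pm a_j\}$, and \eqref{eq:goal} follows.

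(2) Let $V=\{0,r\}\cup\{\theta_i,\theta_i+r\mid1\le i\le s\}$, and let $K\sim_VP$ be a convex body. Take $g$ as in Lemma \ref{lem:bounded}. Then $\sum_b|g^{-\top}b|\,\mu_K(b)\le C$, where $C$ is the surface area of a ball of radius $R_0$. Call $b$ {\bf short} if $|g^{-\top}b|\le3C/\min_km_k$. The vectors which are not short have total $\mu_K$-mass at most $\min_km_k/3$. Let $\Sigma_j$ be the set of short vectors in $X_{a_j}$. By Lemma \ref{lem:label}(2) we have $\mu_K^\circ(X_{a_j})=m_j$, so $\mu_K^\circ(\Sigma_j)\ge2m_j/3$.

We claim that $\Sigma_j$ consists of a single pair $\pm b$. First, no $b\in\Sigma_k$ lies in the span of $\bigcup_{l\ne k}\Sigma_l$. Otherwise Cramer's rule, applied to the images under $g^{-\top}$, gives an integer relation $cb=\sum_ic_ib_i$ with $b_i\in\bigcup_{l\neq k}\Sigma_l$ and with $c>0$ bounded in terms of $P$. By \eqref{eq:class}, the prime $\ell_{w_k}$ divides each $b_i\cdot w_k$ but not $b\cdot w_k$. This is impossible when $\ell_{w_k}>c$. Now if $\Sigma_j$ contained two independent vectors, then adding one vector from each $\Sigma_k$ with $k\ne j$ would give $d+1$ independent vectors. This proves the claim.

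Let $\Sigma_j=\{\pm b\}$ and $i\in S_j$. The measure $\mu^\circ_{P+\theta_i}$ is the restriction of $\mu_P$ to $W_i$, so it agrees with $\mu_P$ on $X_{a_j}$. Apply Lemma \ref{lem:label}(2) to $K+\theta_i$ and $P+\theta_i$. It shows that $\mu^\circ_{K+\theta_i}$ also has mass $m_j$ on $X_{a_j}$, and hence mass at least $2m_j/3$ on $\{\pm b\}$. Together with the same lemma for $K$ and $P$, it also gives
\begin{equation}\label{eq:odd}
\pi_*\mu_K^\circ(\pi(b))-\pi_*\mu_K^\circ(-\pi(b))=\pi_*\mu_{K+\theta_i}^\circ(\pi(b))-\pi_*\mu_{K+\theta_i}^\circ(-\pi(b)),
\end{equation}
because both sides equal $\pi_*\mu_P(\pi(b))-\pi_*\mu_P(-\pi(b))$.

Suppose $b\notin W_i$. Then $b\cdot\theta_i$ is irrational, so the supports of $\mu_K^\circ$ and $\mu^\circ_{K+\theta_i}$ in $\{\pm b\}$ are disjoint. Replacing $b$ by $-b$ if necessary, we have $\mu_K^\circ(b)\ge2m_j/3$ and $\mu^\circ_{K+\theta_i}(-b)\ge2m_j/3$. Since $\pi(b)\ne-\pi(b)$, the left side of \eqref{eq:odd} is at least $m_j/3$ and the right side is at most $-m_j/3$, a contradiction. So $b\in W_i$ for all $i\in S_j$. By \eqref{eq:pin} we get $b=\pm a_j$, and \eqref{eq:goal} follows.
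\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
For $1\le j\le d$ let $T_j=\{v\in V\setminus\Q^d\mid v_j\in\Q\}$. By Sperner's theorem, an $m$-element set has at most $\binom m{\lfloor m/2\rfloor}$ pairwise incomparable subsets. So $T_j\subset T_k$ for some $j\ne k$. Thus, for all $v\in V$, if $v_j$ is rational then so is $v_k$.

Choose $N>0$ such that $Nv_k\in\Z$ for all $v\in V$ with $v_j\in\Q$, and $v_j+Nv_k\notin\Q$ for all $v\in V$ with $v_j\notin\Q$. This is possible because each $v$ of the second kind excludes at most one value of $N$. Let $g\in\GL_d(\Z)$ replace the coordinate $x_j$ by $x_j+Nx_k$, and put $Q=g^{-1}P$. By \eqref{eq:cube}, $\ehr_{Q+v}=\ehr_{P+gv}=\ehr_{P+v}$ for all $v\in V$. Clearly $Q$ is not a translate of $P$.
\end{proof}

\begin{remark}\label{rem:depend}
For $d\ge2$, no finite set $V$ works for all $P$. Indeed, for $v\notin\Q^d$ the vectors $a\in\Q^d$ with $a\cdot v\in\Q$ form a proper subspace. So after a change of lattice basis, every $v\in V\setminus\Q^d$ has an irrational first coordinate. Then $T_1=\varnothing\subset T_2$, and the above proof applies to the unit cube of the new basis.
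\end{remark}

\section{Gcd property and zonotopes}

In this section we prove Theorem \ref{thm:gcd}. The ring $\Zh$ acts on $\Q/\Z$ by multiplication. A rational number which is a unit in every $\Z_p$ equals $\pm1$, a fact we use several times. A {\bf step function} is a function on $\R/\Z$ which is locally constant outside a finite set. Following \cite{DY}, we call it {\bf almost constant} if it is constant outside a finite set. The idea of studying $\tau_P$ along rational lines is also taken from \cite{DY}.

\begin{lemma}\label{lem:step}
Let $\lambda\in\Zh^\times\setminus\{\pm1\}$. If $f$ and $g$ are step functions with $f(z)=g(\lambda z)$ for all $z\in\Q/\Z$, then $f$ is almost constant.
\end{lemma}

\begin{proof}
The subgroup $\{(z,\lambda z)\mid z\in\Q/\Z\}$ is dense in $(\R/\Z)^2$. Otherwise it is annihilated by a character $(m,n)\in\Z^2\setminus\{0\}$. Then $m+n\lambda=0$ in $\Zh$, so $\lambda$ is a rational unit, a contradiction. Hence the value of $f$ on any open arc where it is constant equals the value of $g$ on any open arc where it is constant.
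\end{proof}

\begin{lemma}\label{lem:zono}
Let $\R^d=V_1\oplus V_2$ with rational subspaces $V_1\ne0$ and $V_2$. Let $P=P_1+P_2$, where $P_i$ is a full-dimensional rational polytope in $V_i$. If $z\mapsto\tau_P(x+zw)$ is almost constant for all $x\in\Q^d$ and $w\in V_1\cap\Z^d$, then $P_1$ is a translate of an integral zonotope.
\end{lemma}

\begin{proof}
The assumption gives $\tau_{P,x}(y_1)=\tau_{P,x}(-y_1)$ for all rational $x$ and all rational $y_1\in V_1$. Let $y_2\in V_2$ be rational. Since $P$ is the product of $P_1$ and $P_2$, for small $\varepsilon>0$ we have
\[
\tau_{P,x}(\pm y_1+y_2)=\tau_{P,x+\varepsilon y_2}(\pm y_1).
\]
Taking $\varepsilon$ rational, we see that $\tau_{P,x}$ is invariant under the involution $\sigma(y_1+y_2)=-y_1+y_2$. By \eqref{eq:face}, $\tau_{P^\xi}(x)=\tau_{P^{\sigma^\top\xi}}(x)$ for all $\xi\in\R^d$ and $x\in\Q^d$. We may prescribe the linear function given by $\xi$ arbitrarily on $V_1$, and choose it on $V_2$ so that $P_2^\xi$ is a vertex. Lemma \ref{lem:unique} then shows that
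\begin{equation}\label{eq:opp}
P_1^{-\xi}\text{ is an integer translate of }P_1^{\xi}\text{ for every }\xi.
\end{equation}

By Theorem \ref{thm:Mink}(1) applied in $V_1$, we have $P_1=c-P_1$ for some $c$. So $P_1^{-\xi}=c-P_1^\xi$, and \eqref{eq:opp} says that every face of $P_1$ is centrally symmetric. Such a polytope is a zonotope, namely a translate of the sum of its edges, one from each parallel class \cite[\S7.3]{Zie}. Let $[p,p+f]$ be an edge. Applying \eqref{eq:opp} to the vertex $p$ and to this edge gives $c-2p\in\Z^d$ and $c-2p-f\in\Z^d$. Hence $f\in\Z^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gcd}]
The implication (3) $\Rightarrow$ (1) follows from Theorem \ref{thm:DY}. The implication (1) $\Rightarrow$ (2) holds because a unit of $\Zh$ is coprime to every period.

Assume (2). Let $G(x)$ be the value at $t=1$ of the $\lambda$th constituent of $\TL_{P,-x}$. By Theorem \ref{thm:TL}(2), the restriction of $G$ to any closed rational line in $\R^d/\Z^d$ is a step function. Evaluate the first and the $\lambda$th constituents of $\ehr_{P-x}$ at $t=1$. By Theorem \ref{thm:TL}(3) we get $\tau_P(x)=G(\lambda x)$ for all $x\in\Q^d/\Z^d$. Thus
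\[
\tau_P(x+zw)=G(\lambda x+(\lambda z)w)\qquad(x\in\Q^d,\ w\in\Z^d,\ z\in\Q/\Z).
\]
Now (3) follows from Lemma \ref{lem:step} and Lemma \ref{lem:zono} with $V_2=0$.
\end{proof}

\section{Finitely many rational translates}

In this section we prove Theorem \ref{thm:grid} by a compactness argument in $\GL_d(\Zh)$.

\begin{proof}[Proof of Theorem \ref{thm:grid}]
Let $qP$ be integral, and suppose that the theorem fails for $P$. Then for each $n$ there is a convex body which violates the conclusion and has the same Ehrhart functions as $P$ for all translations in $\frac1{q\,n!}\Z^d$. The conclusion is unaffected by $\GL_d(\Z)$ and by integer translations. So by Lemma \ref{lem:bounded} there are convex bodies $K_n$ in a fixed ball, all violating the conclusion, and $g_n\in\GL_d(\Z)$ with
\begin{equation}\label{eq:Kn}
K_n\sim_{\frac1{q\,n!}\Z^d}g_nP.
\end{equation}
We pass to subsequences freely. Thus we may assume that $g_n$ converges to $\gamma\in\GL_d(\Zh)$, where $\det\gamma=\pm1$. Put $\beta=\gamma^{-\top}$. There is a constant $C$ with $\sum_b|b|\mu_{K_n}(b)\le C$ for all $n$.

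\smallskip
\emph{Step 1. For each $a\in N(P)$ there is $\lambda_a\in\Zh^\times$ such that $a'=\lambda_a\beta a$ lies in $\Z^d$. If $\mu_P(a)>\mu_P(-a)$, we can take $\lambda_a=1$.}

By Lemma \ref{lem:label}(3), the vectors congruent modulo $n!$ to a unit multiple of $g_n^{-\top}a$ have $\mu_{K_n}$-mass at least $\mu_P(a)$. So one of them has length at most $C/\mu_P(a)$. Along a subsequence this vector is constant and the units, lifted to $\Zh^\times$, converge. This gives $a'$ and $\lambda_a$.

If $\mu_P(a)>\mu_P(-a)$, we use evenness instead. For large $n$ it shows that the vectors congruent to $g_n^{-\top}a$ itself have mass at least $\mu_P(a)-\mu_P(-a)$, and we argue in the same way. In either case $a'$ is primitive, since it is nonzero modulo every prime.

\smallskip
\emph{Step 2. If $b_1,\dots,b_k\in N(P)$ form a minimal linearly dependent set, then $\lambda_{b_i}=\pm\lambda_{b_k}$ for all $i$.}

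Write $b_k=\sum_{i<k}c_ib_i$ with nonzero $c_i\in\Q$. Over each field $\Q_p$, the vectors $b_1',\dots,b_{k-1}'$ are independent and
\[
b_k'=\sum_{i<k}c_i\lambda_{b_k}\lambda_{b_i}^{-1}b_i'.
\]
Since all the $b_i'$ are rational, the coefficients in this relation are rational numbers which do not depend on $p$. So $\lambda_{b_k}\lambda_{b_i}^{-1}$ is a rational unit of $\Zh$, that is, $\pm1$.

\smallskip
\emph{Step 3. Construction of the affine map.}

Consider the equivalence relation on $N(P)$ generated by lying in a common minimal dependent set. The spans $U_1,\dots,U_m$ of its classes satisfy $\R^d=U_1\oplus\dots\oplus U_m$. Put $V_i=\bigcap_{j\ne i}U_j^\perp$. Then $\R^d=V_1\oplus\dots\oplus V_m$ and $P=P_1+\dots+P_m$, where $P_i$ is a full-dimensional rational polytope in $V_i$.

By Steps 1 and 2 there are $\lambda_1,\dots,\lambda_m\in\Zh^\times$ such that
\begin{itemize}
\item $\lambda_i\beta a$ is a primitive integer vector for all $a\in N(P)\cap U_i$;
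\item $\lambda_i=1$ unless $\mu_P(a)=\mu_P(-a)$ for all primitive $a\in U_i$.
\end{itemize}
So there is a rational matrix $A$ which agrees with $\lambda_i\beta$ on $U_i\cap\Q^d$ for each $i$. Its determinant $\det\beta\cdot\prod_i\lambda_i^{\dim U_i}$ is a rational unit, so it is $\pm1$. Put $B=A^{-\top}$ and $P'=BP$. Then $\vol P'=\vol P$, $N(P')=A(N(P))$, and $\mu_{P'}(Aa)=\mu_P(a)$ for $a\in N(P)$.

Let $M$ be given by Lemma \ref{lem:rigid} for $P'$ and the diameter of our fixed ball, and fix an integer $N>2M^2$. Condition (ii) of that lemma holds for $\pi_N$. Indeed, if two vectors of length less than $M$ are proportional modulo $N$, then their $2\times2$ minors vanish.

Let $n$ be so large that $N$ divides $n!$ and $g_n\equiv\gamma$ modulo $N$. Then $(\pi_N)_*(\mu_{g_nP}-\mu_{P'})$ is balanced. To see this, note that a class with $\lambda_i=1$ contributes nothing. In any other class, each pair $\pm a$ contributes mass $\mu_P(a)$ at both points $\pm\beta a$ and mass $-\mu_P(a)$ at both points $\pm\lambda_i\beta a$. Together with \eqref{eq:Kn} and Lemma \ref{lem:label}(3), this shows that $(\pi_N)_*(\mu^\circ_{K_n}-\mu_{P'})$ is balanced. By Lemma \ref{lem:rigid}, $K_n$ is a translate of $P'$.

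The measures $\mu_{K_n}=\mu_{P'}$ and $\mu_{g_nP}$ have the same total mass. So Lemma \ref{lem:label}(1) gives $qh_{K_n}(b)\in\Z$ for all $b\in N(P')$. As the $K_n$ lie in a fixed ball, only finitely many bodies occur. We may therefore assume that all $K_n$ equal one polytope $K=BP+u$, with $u\in\Q^d$.

\smallskip
\emph{Step 4. Integrality.}

The polytope $K$ satisfies the first assertion of the theorem, so it must violate the second. In particular $P$ has no zonotopal factor. Evaluating \eqref{eq:Kn} at $t=1$ and letting $n\to\infty$, we get
\[
\tau_K(\gamma x)=\tau_P(x)\qquad(x\in\Q^d/\Z^d).
\]
Let $w\in V_i\cap\Z^d$. For $a\in U_j\cap\Q^d$ we have $Aa\cdot\lambda_i^{-1}\gamma w=\lambda_j\lambda_i^{-1}\,a\cdot w=a\cdot w$, since $a\cdot w=0$ when $j\ne i$. Hence $Bw=\lambda_i^{-1}\gamma w$, and this vector lies in $\Q^d\cap\Zh^d=\Z^d$. Therefore
\[
\tau_P(x+zw)=\tau_K(\gamma x+(\lambda_iz)Bw)\qquad(x\in\Q^d,\ z\in\Q/\Z).
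\]
If $\lambda_i\ne\pm1$, then Lemmas \ref{lem:step} and \ref{lem:zono} show that $P_i$ is a translate of an integral zonotope, which is excluded. So every $\lambda_i$ is $\pm1$. Then $\gamma$ is a rational matrix, so $\gamma\in\GL_d(\Z)$, and $\tau_K=\tau_{\gamma P}$ on $\Q^d$. By Lemma \ref{lem:unique}, $K$ is an integer translate of $\gamma P$. So $K$ also satisfies the second assertion, a contradiction.
\end{proof}

Combining Theorems \ref{thm:grid} and \ref{thm:main}(1), we see that the optimal number of irrational vectors also suffices against all convex bodies.

\begin{corollary}
For every rational $d$-polytope $P\subset\R^d$ there is a finite set $V\subset\R^d$ with $\#(V\setminus\Q^d)\le s(d)$ such that every convex body $K$ with $K\sim_VP$ is an integer translate of $P$.
\end{corollary}

The following example, modeled on the lens spaces $L(7,1)$ and $L(7,2)$, shows that the condition on zonotopal factors in Theorem \ref{thm:grid} cannot be dropped.

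\begin{example}\label{ex:lens}
Let $Z$ be the parallelogram spanned by primitive vectors $f_1,f_2\in\Z^2$. Decomposing it into half-open pieces, we get
\[
\ehr_{Z+v}(t)=|\det(f_1,f_2)|t^2+\big(\one_\Z(t\det(f_1,v))+\one_\Z(t\det(f_2,v))\big)t+\one_{\Z^2}(tv).
\]
For $v\in\frac1N\Z^2$ this depends only on the area and on the subgroups generated by $f_1$ and by $f_2$ modulo $N$.

Let $Z_k$ be spanned by $(1,0)$ and $(k,7)$, for $k=1,2$. These two parallelograms are not unimodularly equivalent, since only $Z_1$ has spanning vectors which are congruent modulo $7$ up to sign. Given $N$, choose $\kappa\equiv2\pmod7$ coprime to $N$, and $\kappa'$ with $\kappa\kappa'\equiv1\pmod{7N}$. Then $7$ divides $\kappa'-2\kappa$. Since $\mathrm{SL}_2(\Z)\to\mathrm{SL}_2(\Z/N\Z)$ is surjective, there is $g\in\mathrm{SL}_2(\Z)$ with
\[
g\equiv\begin{pmatrix}\kappa&(\kappa'-2\kappa)/7\\0&\kappa'\end{pmatrix}\pmod N.
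\]
Modulo $N$, it sends $(1,0)$ to $\kappa(1,0)$ and $(2,7)$ to $\kappa'(1,7)$. Hence $gZ_2\sim_{\frac1N\Z^2}Z_1$.
\end{example}

\section{Problems}

We close with two questions that our arguments leave open.

\subsection*{The exact number of translates}
Let $m(d)$ be the least number of real translates that suffices to determine each rational $d$-polytope among rational $d$-polytopes, up to integer translation. Let $m'(d)$ be the corresponding number among convex bodies. Theorem \ref{thm:main} gives $s(d)\le m(d)\le s(d)+2$ and $s(d)\le m'(d)\le2s(d)+2$.

\begin{problem}
Determine $m(d)$ exactly. Is $m'(d)-m(d)$ bounded?
\end{problem}

\subsection*{Effective bounds}
Our proof of Theorem \ref{thm:grid} gives no estimate for $N$.

\begin{problem}
Bound the number $N$ in Theorem \ref{thm:grid} in terms of the dimension, the denominator and the volume of $P$.
\end{problem}

\end{document}
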